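\documentclass{amsart}
\usepackage[left=2cm, right=2cm]{geometry}
\usepackage{amsfonts, amsthm, amssymb, amsmath, mathtools}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\Herm}{\mathcal{H}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Zin}{Z^{\mathrm{in}}}
\newcommand{\Zout}{Z^{\mathrm{out}}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Blumenthal's embedding problem:\\ The congruence order of elliptic space}
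\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
\emph{How many points of a metric space must be inspected at a time in order to decide whether it embeds isometrically into a given space?}
The least such number is Menger's \emph{congruence order}.
It equals $n+3$ for Euclidean, spherical and hyperbolic $n$-space.
For elliptic $n$-space, where the question goes back to the 1940s, an answer has been available only for $n\leq 2$.

We prove that elliptic $n$-space has finite congruence order for every $n$, and that this order lies between $c(n/\log n)^{11/5}$ and $\binom{n+4}{4}+1$.
Thus Menger's theorem has an elliptic counterpart in every dimension, but no such counterpart holds with quadratically many points.
Quartic upper bounds are also obtained for the complex and quaternionic projective spaces.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

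\subsection{The congruence order of a metric space}
By an \emph{embedding} we always mean a distance-preserving map.
The \emph{congruence order} $\kappa(M)$ of a metric space $M$ is the least integer $k$ with the following property: a metric space embeds into $M$ as soon as each of its subspaces with at most $k$ points does.
If there is no such integer, we put $\kappa(M)=\infty$.
Menger \cite{Men28} proved $\kappa(\R^n)=n+3$, and the same formula holds for the $n$-sphere and for hyperbolic $n$-space; see \cite{Blu53}.

The subject of this paper is the remaining classical geometry, namely \emph{elliptic space} $\R\PP^n$.
Its points are the lines through the origin of $\R^{n+1}$, and the distance between two lines is their angle.

\subsection{The elliptic problem and its history}
The metric theory of elliptic space was developed by Blumenthal \cite{Blu46,Blu47,Blu53}.
Menger's argument does not apply to it, because an isometry between two subsets of $\R\PP^n$ need not extend to the whole space.
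In algebraic terms, the distances determine the entries of a Gram matrix only up to sign, and different subsets may call for incompatible signs.

The elliptic line is a circle, so $\kappa(\R\PP^1)=4$.
In 1947, Haantjes and Seidel \cite{HS47} proved $\kappa(\R\PP^2)=7$.
Both values are attained by equilateral spaces.
The equilateral subsets of $\R\PP^n$, now better known as systems of equiangular lines, have since been studied extensively \cite{vLS66,LS73,dC00,GKMS16}.
They provide lower bounds for $\kappa(\R\PP^n)$ of quadratic order, but none larger than
\begin{equation}\label{eq:guess}
\binom{n+2}{2}+1
\end{equation}
(see Example \ref{ex:equilateral}).
As this expression equals $4$ and $7$ for $n=1$ and $n=2$, it is the natural candidate for an upper bound.
However, we know of no published upper bound, or proof of finiteness, for any $n\geq 3$.

\subsection{Contribution}
We prove that there is a constant $c>0$ such that
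\[
c\left(\frac{n}{\log n}\right)^{11/5}\leq \kappa(\R\PP^n)\leq \binom{n+4}{4}+1
\]
for all $n\geq 2$ (Theorem \ref{thm:main}).
This settles the existence of a Menger-type theorem for elliptic space in every dimension.
It also shows that \eqref{eq:guess}, and every other quadratic bound, fails for large $n$.
We do not determine the exact value of $\kappa(\R\PP^n)$ or its exponent of growth, and our constant $c$ is very small.

For the upper bound, we glue together embeddings of two subspaces, each missing one point.
The gluing succeeds if one of the missing points is redundant in a suitable linear sense, and such a point is found by counting dimensions.
The representation of lines by projections is the one used in Gerzon's bound \cite{LS73}, and the dimension count is of the same kind as in the Helly-type theorem for hypersurfaces \cite{DF87}.

Most of the paper is spent on the lower bound.
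We build a rectangular array of lines in which any row, or any column, can be moved without changing a distance.
A row and a column can even be moved together, provided that their common entry is deleted.
We then place many such arrays in a space of small dimension, and add points which force a row and a column to move in the same array.
The rows come from de Caen's equiangular lines \cite{dC00}, and the columns from an elliptic quadric over a finite field.

\section{Elliptic spaces}
In this section we describe embeddings in two ways, by projections and by vectors.
The former description leads directly to the upper bound.

\subsection{Definition and examples}

\begin{definition}
Let $\K$ be $\R$, $\mathbb{C}$ or $\mathbb{H}$, and let $n\geq1$.
We write $\Herm$ for the real vector space of Hermitian $(n+1)\times(n+1)$ matrices over $\K$, with the inner product $\ip{S,T}=\operatorname{Re}\tr(ST)$.
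The \emph{projective space} $\K\PP^n$ is the set of orthogonal projections of rank one,
\[
\K\PP^n=\{P\in\Herm\mid P^2=P,\ \tr P=1\},
\]
with the metric $d(P,P')\in[0,\pi/2]$ given by $\cos^2 d(P,P')=\ip{P,P'}$.
\end{definition}

\begin{example}[Equilateral spaces]\label{ex:equilateral}
Fix an angle, and let $m$ be the largest number of lines in $\R^{n+1}$ which pairwise meet at that angle.
The corresponding equilateral space with $m+1$ points does not embed into $\R\PP^n$, while all its proper subspaces do.
Hence $\kappa(\R\PP^n)\geq m+1$.
The projections onto the $m$ lines have a non-singular Gram matrix, which gives Gerzon's bound $m\leq\dim\Herm=\binom{n+2}{2}$.
\end{example}

Although two embeddings need not differ by an isometry of $\K\PP^n$, they are always related linearly.

\begin{lemma}\label{lem:transfer}
Let $f,g\colon X\to\K\PP^n$ be embeddings.
Then there is a linear isometry $T\colon\operatorname{span}f(X)\to\operatorname{span}g(X)$ with $Tf(x)=g(x)$ for all $x\in X$.
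\end{lemma}
\begin{proof}
The two families in $\Herm$ have the same Gram matrix $\bigl(\cos^2d(x,y)\bigr)$.
\end{proof}

\subsection{Tables and their realisations}
In the real case, it is convenient to work with vectors of arbitrary length.

\begin{definition}[Table]
A \emph{table} on a finite set $X$ is a symmetric function $t\colon X\times X\to[0,\infty)$ which is positive on the diagonal.
A \emph{realisation} of a subset $Y\subset X$ is a family $(x')_{x\in Y}$ of vectors in a Euclidean space such that $|\ip{x',y'}|=t(x,y)$ for all $x,y\in Y$, including $x=y$.
\end{definition}

Changing the signs of some vectors in a realisation gives another realisation.

\begin{lemma}\label{lem:criterion}
Let $t$ be a table on $X$, and let $X_0\subset X$ have at least four elements.
Suppose that $X$ has no realisation, and that $X\setminus\{x\}$ has a realisation in $\R^{n+1}$ for every $x\in X_0$.
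Then $\kappa(\R\PP^n)\geq|X_0|$.
\end{lemma}
\begin{proof}
Take a minimal subset $Y\subset X$ with no realisation in $\R^{n+1}$.
It contains $X_0$, so all its triples can be realised.
Therefore
\[
\cos d(x,y)=t(x,y)\big/\sqrt{t(x,x)\,t(y,y)}
\]
defines a pseudometric on $Y$.
A subset of $Y$ has a realisation in $\R^{n+1}$ exactly when it has a distance-preserving map to $\R\PP^n$.
By minimality, no two points of $Y$ are at distance zero.
Thus $Y$ is a metric space which does not embed into $\R\PP^n$, although its proper subspaces do.
\end{proof}

The next two lemmas say that certain features of a realisation can be read off from the table.

\begin{lemma}[Orthogonal sums]\label{lem:sum}
Suppose that, in some realisation of $\{x,x_1,\dots,x_j\}$, the vectors $x_i$ are mutually orthogonal and $x=\sum_i\pm x_i$.
Then every realisation satisfies $x'=\sum_i\pm x_i'$ for some choice of signs.
\end{lemma}
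\begin{proof}
The vectors $x_i'$ are mutually orthogonal, and we have $|\ip{x',x_i'}|=|x_i'|^2$ and $|x'|^2=\sum_i|x_i'|^2$.
This is the case of equality in Bessel's inequality.
\end{proof}

By a \emph{frame} of a Euclidean space $\Xi$, we mean the family consisting of an orthonormal basis $(e_i)$, the sums $e_i+e_j$ for $i<j$, and the sum $\sum_ie_i$.

\begin{lemma}[Frames]\label{lem:frame}
Suppose that a table contains the table of a frame $\Phi$ of $\Xi$.
In any realisation, after changing signs, we may identify $\Xi$ with a subspace of the ambient space so that $\varphi'=\varphi$ for all $\varphi\in\Phi$.
Moreover, if $\xi\in\Xi$ satisfies $t(x,\varphi)=|\ip{\xi,\varphi}|$ for all $\varphi\in\Phi$, then the orthogonal projection of $x'$ onto $\Xi$ is $\pm\xi$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:sum}, we can choose the signs of the $e_i'$ so that $(\sum_ie_i)'=\sum_ie_i'$.
The inner product of this vector with $(e_i+e_j)'=\pm e_i'\pm e_j'$ is $\pm2$, so the two signs agree.
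This gives the first assertion.
For the second, the numbers $|\xi_i|$ and $|\xi_i+\xi_j|$ determine all products $\xi_i\xi_j$ of coordinates.
\end{proof}

\subsection{Upper bound for the congruence order}
Put $N=\dim\Herm$ and
\[
Q=\begin{cases}
\binom{n+4}{4}&(\K=\R)\\[2pt]
\binom{n+2}{2}^2&(\K=\mathbb{C})\\[2pt]
\binom{2n^2+3n+2}{2}&(\K=\mathbb{H}).
\end{cases}
\]
The tensors $P\otimes P$ with $P\in\K\PP^n$ span a subspace of $\Herm\otimes_\R\Herm$ of dimension at most $Q$.
Indeed, in the three cases they are symmetric $4$-tensors on $\R^{n+1}$, Hermitian operators on the symmetric square of $\mathbb{C}^{n+1}$, and symmetric $2$-tensors on $\Herm$, respectively.
In each case we have $Q>N$.

\begin{proposition}[Gluing]\label{prop:gluing}
Let $X$ be a finite metric space with at least $Q+2$ points.
If every proper subspace of $X$ embeds into $\K\PP^n$, then so does $X$.
\end{proposition}
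\begin{proof}
Choose $p\in X$ and an embedding $f$ of $X\setminus\{p\}$.
There are more than $Q$ tensors $f(y)\otimes f(y)$, so we can find $x\neq p$ and real numbers $c_y$ with
\begin{equation}\label{eq:quartic}
f(x)\otimes f(x)=\sum_{y\in Y}c_y\,f(y)\otimes f(y),\qquad Y\coloneqq X\setminus\{p,x\}.
\end{equation}
Taking traces in one factor and then in the other gives $f(x)=\sum_yc_yf(y)$ and $\sum_yc_y=1$.

Now choose an embedding $g$ of $X\setminus\{x\}$.
Let $T$ be the isometry given by Lemma \ref{lem:transfer} for the restrictions of $f$ and $g$ to $Y$.
We will show that $g$ extends to $X$ by sending $x$ to
\[
P\coloneqq Tf(x)=\sum_{y\in Y}c_y\,g(y).
\]
Applying $T\otimes T$ to \eqref{eq:quartic} gives $P\otimes P=\sum_yc_y\,g(y)\otimes g(y)$.
Since matrix multiplication is bilinear over $\R$, it follows that
\[
P^2=\sum_yc_y\,g(y)^2=\sum_yc_y\,g(y)=P.
\]
We also have $\tr P=1$, so $P\in\K\PP^n$.
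As $T$ is an isometry, $P$ is at distance $d(x,y)$ from $g(y)$ for all $y\in Y$.

Only the distance to $g(p)$ is left.
Choose $Y_0\subset Y$ such that $f(Y_0)$ is a basis of $\operatorname{span}f(Y)$, and write $f(x)=\sum_{y\in Y_0}b_yf(y)$.
Since $|Y|\geq Q>N\geq|Y_0|$, the subspace $Y_0\cup\{x,p\}$ is proper and has an embedding $h$.
By Lemma \ref{lem:transfer} we have $h(x)=\sum_{y\in Y_0}b_yh(y)$, and hence
\[
\ip{P,g(p)}=\sum_{y\in Y_0}b_y\cos^2d(y,p)=\ip{h(x),h(p)}=\cos^2d(x,p).\qedhere
\]
\end{proof}

\begin{proposition}[Upper bound]\label{prop:upper}
We have $\kappa(\K\PP^n)\leq Q+1$.
\end{proposition}
\begin{proof}
Suppose that all subspaces of $X$ with at most $Q+1$ points embed.
By Proposition \ref{prop:gluing} and induction, all finite subspaces embed.
Preserving the distance of a given pair is a closed condition in the compact space $(\K\PP^n)^X$, so $X$ itself embeds.
\end{proof}

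\section{Constructing a large obstruction}
We now construct a table to which Lemma \ref{lem:criterion} applies.

\begin{notation}
In this section we fix $q=2^k$ with $k\geq6$.
We write $J$ for an all-ones matrix, and $S\preceq T$ if $T-S$ is positive semidefinite.
\end{notation}

\subsection{Preparation: Rows and columns}
For a positive semidefinite matrix $G$ indexed by a set $A$, let $\Lin(G)\subset\R^A$ be its column space.
If $G$ is the Gram matrix of $(v_a)$, then $\Lin(G)$ consists of the functions $a\mapsto\ip{x,v_a}$.

\begin{definition}
A function $g\colon A\to\R$ is a \emph{multiplier} of $G$ if $g\cdot\Lin(G)\subset\Lin(G)$, where the product is pointwise.
We say $G$ is \emph{connected} if all its multipliers are constant.
\end{definition}

\begin{lemma}\label{lem:connected}
If $G$ is connected, then the products $\mu\lambda$ with $\mu\perp\Lin(G)$ and $\lambda\in\Lin(G)$ span the space of functions with sum zero.
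\end{lemma}
\begin{proof}
A function is orthogonal to all these products if and only if it is a multiplier.
\end{proof}

The only external result that we need is the following theorem of de Caen \cite{dC00}: \emph{there are $q^4/2$ vectors in $\R^{3q^2/2}$ with squared length $q+1$ and mutual inner products $\pm1$.}
(To obtain them, take $q^2/2$ mutually unbiased orthonormal bases of $\R^{q^2}$ from \cite{CS73}, multiply each vector by $\sqrt q$, and append a standard unit vector which records its basis; see also \cite{GKMS16}.)

\begin{lemma}[Rows]\label{lem:rows}
There are vectors $v_a$ $(a\in A)$ and $e$ in $\R^{3q^2/2}$ such that
\begin{enumerate}
\item $2^{-18}q^4\leq|A|\leq q^4/2$,
\item the Gram matrix $G$ of $(v_a)$ has diagonal entries $q+1$ and all other entries $\pm1$,
\item $\ip{e,v_a}=1$ for all $a\in A$, and $|e|^2\leq q/7$, and
\item $G$ is connected.
\end{enumerate}
\end{lemma}
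\begin{proof}
Set aside eight of de Caen's vectors.
Sort the others into $2^7$ classes by their inner products with these eight, taken up to a common sign.
The largest class $A'$ has at least $(q^4/2-8)/2^7\geq q^4/257$ elements.
After changing signs, all inner products between $A'$ and the eight vectors equal $1$.
The mean $e$ of the eight vectors then satisfies (3), since $|e|^2\leq q/8+1\leq q/7$.

The multipliers of the Gram matrix of $A'$ form a unital algebra, so they are the functions which are constant on the blocks of some partition $A'=\bigsqcup_iA_i$.
The column space is the direct sum of its restrictions to the blocks.
Hence each block has a connected Gram matrix, and the ranks $d_i$ of these matrices satisfy $\sum_id_i\leq3q^2/2$.
Let $A$ be the largest block.
Gerzon's bound gives $|A_i|\leq d_i^2$, so
\[
\frac{q^4}{257}\leq\sum_i|A_i|\leq\sqrt{|A|}\,\sum_id_i\leq\frac{3q^2}{2}\sqrt{|A|}.
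\]
This implies (1).
\end{proof}

The zero entries of the matrix $\Gamma$ below are the edges of the affine polar graph $VO_4^-(q)$; see \cite{BVM22}.
Property (4) is what will allow many arrays to share a small space.

\begin{lemma}[Columns]\label{lem:columns}
There are a set $B$ with $q^4$ elements and positive semidefinite matrices $\Zin$ and $\Zout$ indexed by $B$ with the following properties, where $Z\coloneqq\Zin+\Zout$.
\begin{enumerate}
\item The matrix $\Gamma\coloneqq Z+(1-1/q)J$ has diagonal entries $q$ and all other entries in $\{0,1\}$.
\item The matrix $\Zin$ has diagonal entries $7+1/q$ and rank at most $8q^2$, and $\Zout$ has diagonal entries $q-8$.
\item The matrix $Z$ is connected, and $\Lin(Z)$ contains the constant functions.
\item For each $s\in\F_q$ there are two families $(z^s_b)_{b\in B}$ and $(\tilde z^s_b)_{b\in B}$ in $\R^{(k-3)q^3}$, both with Gram matrix $\Zout$, such that
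\[
\ip{z^s_b,z^{s'}_{b'}}\,\ip{\tilde z^s_b,\tilde z^{s'}_{b'}}=0\qquad\text{for all $s\neq s'$ and all $b,b'\in B$.}
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathrm{Tr},\Nm\colon\F_{q^2}\to\F_q$ be the trace and the norm, and let $\psi\colon\F_q\to\{\pm1\}$ be a non-trivial additive character.
Put $B=\F_{q^2}\times\F_q\times\F_q$.
For $b=(b_1,b_2,b_3)\in B$ and $\chi\in\F_q\setminus\{0\}$, define
\[
\phi_b(x)=\mathrm{Tr}(b_1^qx)+b_2\Nm(x)+b_3,\qquad
z_{\chi,b}=\frac1q\bigl(\psi(\chi\phi_b(x))\bigr)_{x\in\F_{q^2}},\qquad
z_{0,b}=\frac1q\bigl(\psi(xb_2)\bigr)_{x\in\F_q}.
\]
For $\chi\in\F_q$, let $Z_\chi$ be the Gram matrix of $(z_{\chi,b})_b$.
Its $(b,b')$-entry depends only on $\delta=b+b'$.
The entry of $Z_0$ is $1/q$ if $\delta_2=0$, and zero otherwise.
For $\chi\neq0$ we have
\begin{equation}\label{eq:gauss}
Z_\chi(b,b')=\rho\,\psi(\chi\tau),\qquad
(\rho,\tau)=\begin{cases}
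\bigl(-1/q,\ \delta_3+\Nm(\delta_1)/\delta_2\bigr)&(\delta_2\neq0)\\
(0,\ \delta_3)&(\delta_2=0,\ \delta_1\neq0)\\
(1,\ \delta_3)&(\delta_2=0,\ \delta_1=0).
\end{cases}
\end{equation}
In the first case this follows from $\phi_\delta(x)=\delta_2\Nm(x+\delta_1/\delta_2)+\tau$ and the fact that $\Nm$ takes each non-zero value $q+1$ times.
In the other two cases $\phi_\delta$ is affine.

Choose bases $\chi_1,\dots,\chi_k$ and $s_1,\dots,s_k$ of $\F_q$ over $\F_2$ which are dual for the pairing $\psi(\chi s)$.
Let $H_j$ and $S_j$ be the spans of their first $j$ members, so that $S_j\cap H_j^\perp=0$.
We define
\[
\Zin=\sum_{\chi\in H_3}Z_\chi,\qquad\Zout=\sum_{\chi\notin H_3}Z_\chi.
\]
Then (2) is immediate.
Summing over $\chi$, we find that $\Gamma(b,b')$ equals $q$ if $\delta=0$, equals $0$ if $\delta\neq0$ and $\Nm(\delta_1)=\delta_2\delta_3$, and equals $1$ otherwise.
This proves (1).

As functions of $b$, the coordinates of the vectors $qz_{\chi,b}$ are pairwise distinct characters of the group $B$, and the trivial character is among them.
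Hence $Z$ is a multiple of the orthogonal projection onto $\Lin(Z)$, and $\Lin(Z)$ contains the constants.
A multiplier $g$ acts as a symmetric operator preserving $\Lin(Z)$, so it commutes with $Z$.
Since no entry of $Z$ is zero, $g$ is constant.
This proves (3).

For (4), let $[s]_j$ denote the standard basis vector of $\R^{\F_q/S_j}$ indexed by the coset of $s$, and put
\[
z^s_b=\bigoplus_{j=3}^{k-1}\ \bigoplus_{\chi\in H_{j+1}\setminus H_j}z_{\chi,b}\otimes[s]_j,\qquad
\tilde z^s_b=z^s_{b+(0,0,s)}.
\]
Each $j$ contributes $2^j\cdot q^2\cdot q/2^j=q^3$ coordinates, and both families have Gram matrix $\Zout$.
Given $s\neq s'$, let $j\geq3$ be minimal with $s+s'\in S_j$.
By \eqref{eq:gauss},
\[
\ip{z^s_b,z^{s'}_{b'}}=\rho\sum_{\chi\notin H_j}\psi(\chi\tau),\qquad
\ip{\tilde z^s_b,\tilde z^{s'}_{b'}}=\rho\sum_{\chi\notin H_j}\psi\bigl(\chi(\tau+s+s')\bigr).
\]
The first sum vanishes unless $\tau\in H_j^\perp$, and the second vanishes unless $\tau+s+s'\in H_j^\perp$.
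These two conditions exclude each other, because $s+s'$ is a non-zero element of $S_j$.
\end{proof}

\subsection{Moves in a grid}
Lemma \ref{lem:rows}(3) and the Cauchy--Schwarz inequality give $J\preceq(q/7)G$.
Consequently,
\begin{equation}\label{eq:sandwich}
\tfrac67G\preceq G-\tfrac1qJ\preceq G
\qquad\text{and}\qquad
\tfrac56G\preceq\bigl(1-\tfrac1q\bigr)G-\tfrac1qJ\preceq G.
\end{equation}
In particular, the four matrices in the next definition are positive semidefinite.

\begin{definition}[Grid]\label{def:grid}
A \emph{grid} is a family of vectors
\[
y_{ab}=\xi_{ab}+u_a+\omega_b+\zeta_b\qquad(a\in A,\ b\in B),
\]
where the four families on the right span mutually orthogonal subspaces and have the Gram matrices
\[
\xi\colon\ G\otimes\Zout+\bigl(G-\tfrac1qJ\bigr)\otimes\Zin,\qquad
u\colon\ \bigl(1-\tfrac1q\bigr)G-\tfrac1qJ,\qquad
\omega\colon\ \bigl(1+\tfrac1q\bigr)\Zin,\qquad
\zeta\colon\ \Zout.
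\]
Its \emph{private space} is $\operatorname{span}(u_a)\oplus\operatorname{span}(\omega_b)\oplus\R^2\oplus\R$, where the last two summands are orthogonal to all four families.
\end{definition}

Adding up the four contributions, we obtain
\begin{equation}\label{eq:gram}
\ip{y_{ab},y_{a'b'}}=\bigl(G(a,a')+1\bigr)\,\Gamma(b,b')-1.
\end{equation}

\begin{lemma}[Displacements]\label{lem:displacement}
For each $(a,b)\in A\times B$, there are vectors $\alpha$, $\beta$ and $o$ such that $\alpha$, $\beta+2\zeta_b$ and $o$ lie in the private space, and
\begin{enumerate}
\item $\ip{\alpha,y_{a'b'}}=1-G(a,a')$ and $\ip{\beta,y_{a'b'}}=2-2\Gamma(b,b')$ for all $a',b'$,
\item $|\alpha|^2=2q$, $|\beta|^2=4q-4$ and $\ip{\alpha,\beta}=-2$,
\item $\ip{o,y_{a'b'}}=-1$ for all $a',b'$, and $\ip{o,\alpha}=\ip{o,\beta}=2$, and
\item $|o|$ does not depend on $(a,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
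By \eqref{eq:sandwich}, the assignment $u_{a'}\mapsto v_{a'}$ extends to a linear map with squared norm at most $6/5$.
Let $\epsilon$ and $\alpha_0$ be the images of $e$ and $e-v_a$ under its adjoint.
Since $|e-v_a|^2\leq8q/7$, we have
\[
\ip{\epsilon,u_{a'}}=1,\qquad|\epsilon|^2\leq\frac q5,\qquad
\ip{\alpha_0,u_{a'}}=1-G(a,a'),\qquad|\alpha_0|^2\leq\frac{7q}5.
\]
Put $\beta_0=\frac2q\epsilon-\frac{2q}{q+1}\omega_b$.
Then $\ip{\beta_0,y_{a'b'}}=\frac2q-2\Zin(b,b')$, and
\[
|\beta_0|^2\leq\frac4{5q}+28-\frac{24}{q+1}\leq28-\frac{22}q,\qquad
|\ip{\alpha_0,\beta_0}|\leq\frac2q|\alpha_0||\epsilon|\leq\frac32.
\]
As $\frac{3q}5\cdot\frac{22}q>\bigl(\frac72\bigr)^2$, the matrix
\[
\begin{pmatrix}2q-|\alpha_0|^2&-2-\ip{\alpha_0,\beta_0}\\-2-\ip{\alpha_0,\beta_0}&28-|\beta_0|^2\end{pmatrix}
\]
is positive definite.
So it is the Gram matrix of a basis $\alpha_1,\beta_1$ of the summand $\R^2$.
The vectors
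\[
\alpha=\alpha_0+\alpha_1,\qquad\beta=\beta_0+\beta_1-2\zeta_b
\]
satisfy (1) and (2), because $\frac2q-2Z(b,b')=2-2\Gamma(b,b')$ and $|\zeta_b|^2=q-8$.

Finally, take $o=-\epsilon+o_1+o_2$ with $o_1\in\R^2$ and $o_2\in\R$.
Since $\alpha_1,\beta_1$ is a basis, we can choose $o_1$ so that (3) holds.
There are only finitely many pairs $(a,b)$, so we can then choose $o_2$ so that (4) holds.
\end{proof}

With $(a,b)$ fixed, to \emph{move the row} means to add $\alpha$ to every $y_{ab'}$, and to \emph{move the column} means to add $\beta$ to every $y_{a'b}$.
When we do both, we delete $y_{ab}$.
Thus no vector is moved twice, and the inner product with $o$ is $+1$ for a moved vector and $-1$ for an unmoved one.

\begin{proposition}[Flexibility]\label{prop:flexible}
Moving the row, the column, or both preserves the absolute values of all inner products among the remaining vectors of the grid.
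\end{proposition}
\begin{proof}
Consider two remaining vectors, possibly equal.
Write their original inner product \eqref{eq:gram} as $g\gamma-1$, where $g$ is the relevant entry of $G+J$ and $\gamma$ is that of $\Gamma$.
\begin{itemize}
\item If both are moved by $\alpha$, the inner product changes by $2(-q)+2q=0$.
If both are moved by $\beta$, it changes by $2(2-2q)+4q-4=0$.
\item If one is moved by $\alpha$ and the other is unmoved, then they lie in different rows, so $g\in\{0,2\}$.
The change is $2-g$, which either vanishes or turns $-1$ into $1$.
\item If one is moved by $\beta$ and the other is unmoved, then $\gamma\in\{0,1\}$.
The change is $2-2\gamma$, which again either vanishes or turns $-1$ into $1$.
\item If one is moved by $\alpha$ and the other by $\beta$, then $y_{ab}$ has been deleted, so they lie in different rows and in different columns.
The new inner product is
\[
g\gamma-1+(2-g)+(2-2\gamma)-2=(2-g)(1-\gamma)-1.
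\]
Since $g\in\{0,2\}$ and $\gamma\in\{0,1\}$, the old and new values both lie in $\{\pm1\}$.\qedhere
\end{itemize}
\end{proof}

On the other hand, all realisations of a complete grid obey a linear constraint.

\begin{proposition}[Additivity]\label{prop:additive}
Let $\Xi$ be a subspace which contains all $\xi_{ab}$ and is orthogonal to all $y_{ab}-\xi_{ab}$.
Let $(y'_{ab})$ be a family in a Euclidean space containing $\Xi$ such that
\begin{itemize}
\item $|\ip{y'_{ab},y'_{a'b'}}|=|\ip{y_{ab},y_{a'b'}}|$ for all indices, and
\item the orthogonal projection of $y'_{ab}$ onto $\Xi$ is $\xi_{ab}$.
\end{itemize}
Then, for every vector $o'\perp\Xi$, the function $f(a,b)=\ip{o',y'_{ab}}$ satisfies
\[
f(a,b)+f(a',b')=f(a,b')+f(a',b)
\]
for all $a,a'\in A$ and $b,b'\in B$.
\end{proposition}
\begin{proof}
By \eqref{eq:sandwich}, the coordinates of $\xi_{ab}$, as functions of $(a,b)$, span $\Lin(G)\otimes\Lin(Z)$, and those of $u_a$ lie in $\Lin(G)$.
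Both $\Lin(G)$ and $\Lin(Z)$ contain the constants.
Expanding $y_{ab}=\xi_{ab}+u_a+(\omega_b+\zeta_b)$, we see that each coordinate of $y_{ab}\otimes y_{ab}-\xi_{ab}\otimes\xi_{ab}$ is a sum of functions $F(a)F'(b)$ with $F\in\Lin(G)$ or $F'\in\Lin(Z)$.
Hence, for $\mu\perp\Lin(G)$ and $\nu\perp\Lin(Z)$,
\[
R\coloneqq\sum_{a,b}\mu(a)\nu(b)\,y_{ab}\otimes y_{ab}=\sum_{a,b}\mu(a)\nu(b)\,\xi_{ab}\otimes\xi_{ab}.
\]
Put $R'=\sum_{a,b}\mu(a)\nu(b)\,y'_{ab}\otimes y'_{ab}$.
The first assumption gives $|R'|=|R|$, and the second says that the projection of $R'$ onto $\Xi\otimes\Xi$ is $R$.
Therefore $R'=R$.
Contracting one factor with $o'$ yields $\sum_{a,b}\mu(a)\nu(b)f(a,b)\,\xi_{ab}=0$, that is,
\[
\sum_{a,b}(\mu\lambda)(a)\,(\nu\lambda')(b)\,f(a,b)=0\qquad\text{for all $\lambda\in\Lin(G)$ and $\lambda'\in\Lin(Z)$.}
\]
Since $G$ and $Z$ are connected, Lemma \ref{lem:connected} allows us to replace $\mu\lambda$ and $\nu\lambda'$ by arbitrary functions with sum zero.
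The assertion follows.
\end{proof}

\subsection{Packing the grids}
We will use $L\coloneqq q^3$ grids, numbered by $l=1,\dots,L$ and divided into $q^2$ \emph{batches} of $q$ consecutive numbers.
Fix a bijection $s\colon\mathbb{Z}/q\mathbb{Z}\to\F_q$ and put $M=(k-3)q^3$.
We work in the orthogonal sum of
\begin{itemize}
\item the space $\Xi=(\R^{3q^2/2}\otimes\R^M)\oplus\bigoplus_{s\in\F_q}\Xi_s$, where $\Xi_s$ is spanned by vectors $\eta^s_{ab}$ with Gram matrix $(G-\frac1qJ)\otimes\Zin$,
\item one copy of $\R^M$ for each batch, and
\item one private space for each $l$, containing families $(u_{la})$ and $(\omega_{lb})$ as in Definition \ref{def:grid}.
\end{itemize}
The $l$-th grid is $y_{lab}=\xi_{lab}+u_{la}+\omega_{lb}+\zeta_{lb}$, where
\[
\xi_{lab}=v_a\otimes\tilde z^{s(l)}_b+\eta^{s(l)}_{ab}\in\Xi
\]
and $\zeta_{lb}$ is the vector $z_b^{s(l)}$ in the copy of $\R^M$ belonging to the batch of $l$.

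\begin{definition}[Position]
Fix $a_*\in A$ and $b_*\in B$.
A \emph{position} is a triple $(m,a,b)$ with $1\leq m\leq L$, $a\in A\setminus\{a_*\}$ and $b\in B\setminus\{b_*\}$.
In this position, we apply Lemma \ref{lem:displacement} to the pair $(a,b)$ in every grid, and
\begin{itemize}
\item move the row $a$ in the grids with $l\geq m$, and
\item move the column $b$ in the grids with $l\leq m$.
\end{itemize}
Exactly one vector is deleted, namely $y_{mab}$.
We write $o_l$ for the vector $o$ of the $l$-th grid.
\end{definition}

\begin{lemma}\label{lem:packing}
Passing to a position preserves the absolute values of all inner products among the remaining grid vectors.
It also preserves their projections onto $\Xi$, and the inner products between vectors from different batches.
\end{lemma}
\begin{proof}
Outside the private spaces, the only effect of a move is to replace a component $\zeta_{lb}$ by $-\zeta_{lb}$.
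This gives the second sentence.
Pairs within one grid are covered by Proposition \ref{prop:flexible}.
If $l\neq l'$ lie in the same batch, then $s(l)\neq s(l')$, and an inner product between these two grids has the form
\[
G(a',a'')\,\ip{\tilde z^{s(l)}_{b'},\tilde z^{s(l')}_{b''}}\pm\ip{z^{s(l)}_{b'},z^{s(l')}_{b''}},
\]
where only the sign depends on the moves.
One of the two terms vanishes by Lemma \ref{lem:columns}(4).
\end{proof}

\subsection{Candidate obstruction and its partial realisations}\label{subs:candidate}
So far, nothing prevents us from leaving all the grids unmoved.
We now add vectors which require, for each $l$, a move either of a row in the $l$-th grid or of a column in the $(l+1)$-st.

For $a\in A$ and $b\in B$, we abbreviate $y_{l,a}\coloneqq y_{lab_*}$ and $y_{l,b}\coloneqq y_{la_*b}$.
These vectors are never deleted.
In a new orthogonal summand, take orthonormal vectors $c_{l,i}$ indexed by $l\in\mathbb{Z}/q\mathbb{Z}$ and $i\in A\sqcup B$.
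Choose $\theta\in\Xi$ which is not orthogonal to any $\xi_{lab}$.
For $0\leq l\leq L$, put
\[
I_l=\{(l,a)\mid a\in A\}\cup\{(l+1,b)\mid b\in B\},
\]
omitting the first set if $l=0$ and the second if $l=L$.
In each position, using the grid vectors after the moves, we define
\begin{align*}
w&=\theta+\sum_{l\in\mathbb{Z}/q\mathbb{Z}}\ \sum_{i\in A\sqcup B}c_{l,i},\\
h_{l,i}&=y_{l,i}+c_{l,i}&&(1\leq l\leq L,\ i\in A\sqcup B),\\
p_l&=\pi_l+o_l+o_{l+1}+\sum_{(j,i)\in I_l}\ip{o_j,y_{j,i}}\,c_{j,i}&&(0\leq l\leq L).
\end{align*}
Here $o_0=o_{L+1}=0$, and $\pi_0,\dots,\pi_L$ is a basis of one more orthogonal summand, to be chosen independently of the position.

In the position $(m,a,b)$, the coefficient $\ip{o_j,y_{j,i}}$ in $p_l$ equals $+1$ for exactly one index, and $-1$ for all the others.
That index is $(l,a)$ if $l\geq m$, and $(l+1,b)$ if $l<m$.

Let $X$ be the set of labels of the following vectors:
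\begin{itemize}
\item the \emph{fixed} vectors, namely a frame of $\Xi$ together with $\theta$, $w$, the $c_{l,i}$ and the $\pi_l$, and
\item the vectors $y_{lab}$, $h_{l,i}$, $o_1,\dots,o_L$ and $p_0,\dots,p_L$.
\end{itemize}
Each position $(m,a,b)$ assigns a non-zero vector to every element of $X\setminus\{y_{mab}\}$.

\begin{proposition}\label{prop:table}
For a suitable choice of the $\pi_l$, there is a table on $X$ such that every position $(m,a,b)$ is a realisation of $X\setminus\{y_{mab}\}$.
\end{proposition}
\begin{proof}
Any two labels are present in some position.
We need to check that the absolute value of their inner product is the same in all such positions.

Pairs of grid vectors are covered by Lemma \ref{lem:packing}.
The vectors $o_l$ have constant length, are mutually orthogonal, and are orthogonal to the fixed vectors.
The inner product of $o_l$ with a grid vector is $\pm1$ in the $l$-th grid and $0$ elsewhere.
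The projections of the grid vectors onto $\Xi$ are constant, and we have $\ip{p_l,w}=2-|I_l|$.
These observations settle all pairs except the following three types.

\emph{Pairs $h_{l,i}$ and $h_{l',i'}$.}
If $c_{l,i}\neq c_{l',i'}$, the inner product is that of two grid vectors.
If $c_{l,i}=c_{l',i'}$, then either the two labels coincide or $l$ and $l'$ lie in different batches.
In both cases the inner product itself is constant.

\emph{Pairs $h_{j,i}$ and $p_l$.}
We have
\[
\ip{h_{j,i},p_l}=\ip{y_{j,i},o_l+o_{l+1}}+\ip{c_{j,i},p_l},
\]
and each of the two terms has constant absolute value $0$ or $1$.
Both are non-zero only if $(j,i)\in I_l$.
In that case they are equal, so the absolute value of the sum is $2$.

\emph{Pairs $p_l$ and $p_{l'}$.}
The length of $p_l$ is constant, so let $l<l'$.
If $l\not\equiv l'\pmod q$, then no $c_{j,i}$ occurs in both vectors, and the inner product is constant.
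Suppose $l\equiv l'\pmod q$.
The coefficients of the common $c_{j,i}$ all agree unless $l<m\leq l'$, in which case the number of disagreements depends only on $l$ and $l'$.
Thus, in either case, $\ip{p_l-\pi_l,\,p_{l'}-\pi_{l'}}$ takes at most two values.
We prescribe $\ip{\pi_l,\pi_{l'}}$ to be minus their midpoint, which makes $|\ip{p_l,p_{l'}}|$ constant.
Such a basis $(\pi_l)$ exists, since a symmetric matrix becomes positive definite when its diagonal entries are taken large enough.
\end{proof}

\subsection{Non-existence of a full realisation}

\begin{theorem}\label{thm:obstruction}
The set $X$, with the table of Proposition \ref{prop:table}, has no realisation in any Euclidean space.
\end{theorem}
\begin{proof}
Suppose that $(x')_{x\in X}$ is a realisation.
By Lemma \ref{lem:frame}, we may assume that the ambient space contains $\Xi$, that $\theta'=\theta$, and that each $y'_{lab}$ has projection $\xi_{lab}$ onto $\Xi$.
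By Lemma \ref{lem:sum}, we may further choose the signs of $w'$ and of the $c'_{l,i}$ so that $w'=\theta+\sum c'_{l,i}$.
For $1\leq l\leq L$, define
\[
f_l(a,b)\coloneqq\ip{o'_l,y'_{lab}}\in\{\pm1\}.
\]
We will freely use the fact that vectors which are orthogonal in a position are also orthogonal in this realisation.

\begin{claim}\label{claim:h}
We have $h'_{l,i}=\pm(y'_{l,i}+c'_{l,i})$.
\end{claim}
\begin{proof}[Proof of Claim]
By Lemma \ref{lem:sum}, we have $h'_{l,i}=\pm(y'_{l,i}+\sigma c'_{l,i})$ for some sign $\sigma$.
Let $\xi$ be the projection of $y_{l,i}$ onto $\Xi$.
Taking the inner product with $w'$ gives $|\ip{\theta,\xi}+\sigma|=|\ip{\theta,\xi}+1|$.
Since $\ip{\theta,\xi}\neq0$, this forces $\sigma=1$.
\end{proof}

\begin{claim}\label{claim:move}
For each $0\leq l\leq L$, either $l\geq1$ and $f_l(-,b_*)$ is non-constant, or $l<L$ and $f_{l+1}(a_*,-)$ is non-constant.
\end{claim}
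\begin{proof}[Proof of Claim]
With the convention $o'_0=o'_{L+1}=0$, Lemma \ref{lem:sum} gives signs $\sigma_j$ and $\tau_{j,i}$ such that
\[
p'_l=\pm\pi'_l+\sigma_lo'_l+\sigma_{l+1}o'_{l+1}+\sum_{(j,i)\in I_l}\tau_{j,i}\,c'_{j,i}.
\]
For $(j,i)\in I_l$ we have $|\ip{p'_l,h'_{j,i}}|=2$.
By Claim \ref{claim:h}, this means
\[
\tau_{l,a}=\sigma_lf_l(a,b_*)\qquad\text{and}\qquad\tau_{l+1,b}=\sigma_{l+1}f_{l+1}(a_*,b).
\]
On the other hand,
\[
\Bigl|\sum_{(j,i)\in I_l}\tau_{j,i}\Bigr|=|\ip{p'_l,w'}|=|I_l|-2,
\]
so exactly one of the signs $\tau_{j,i}$ differs from all the others.
As $A$ and $B$ each have more than one element, the claim follows.
\end{proof}

Claim \ref{claim:move} provides $L+1$ non-constant members among the $2L$ functions $f_l(-,b_*)$ and $f_l(a_*,-)$.
By the Pigeonhole Principle, there is an $l$ for which both functions are non-constant.
Choose $a$ and $b$ with $f_l(a,b_*)=f_l(a_*,b)=-f_l(a_*,b_*)$.
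On the $l$-th grid, the table agrees with that of the unmoved vectors, and we have $o'_l\perp\Xi$.
So Proposition \ref{prop:additive} applies and gives
\[
f_l(a,b)=f_l(a,b_*)+f_l(a_*,b)-f_l(a_*,b_*)=\pm3.
\]
This contradicts $f_l(a,b)\in\{\pm1\}$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}[Main theorem]\label{thm:main}
There is a constant $c>0$ such that, for every $n\geq2$,
\[
c\left(\frac{n}{\log n}\right)^{11/5}\leq\kappa(\R\PP^n)\leq\binom{n+4}{4}+1.
\]
Moreover, we have $\kappa(\mathbb{C}\PP^n)\leq\binom{n+2}{2}^2+1$ and $\kappa(\mathbb{H}\PP^n)\leq\binom{2n^2+3n+2}{2}+1$.
\end{theorem}
\begin{proof}
The upper bounds are Proposition \ref{prop:upper}.
For the lower bound, we count the dimensions used by a position:
\begin{itemize}
\item at most $\frac32q^2(M+8q^3)=\frac32(k+5)q^5$ for $\Xi$,
\item $(k-3)q^5$ for the batches,
\item at most $q^3(\frac32q^2+8q^2+3)\leq10q^5$ for the private spaces, and
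\item $q(|A|+|B|)+q^3+1\leq2q^5$ for the $c_{l,i}$ and the $\pi_l$.
\end{itemize}
The total is at most $6kq^5$.
Distinct positions delete distinct elements of $X$, and the number of positions is
\[
q^3(|A|-1)(q^4-1)\geq2^{-19}q^{11}.
\]
Hence Lemma \ref{lem:criterion}, Proposition \ref{prop:table} and Theorem \ref{thm:obstruction} show that
\[
\kappa(\R\PP^n)\geq2^{-19}q^{11}\qquad\text{whenever $n+1\geq6kq^5$.}
\]
For large $n$, take the largest $k\geq6$ satisfying this condition.
Then $q^5\geq n/(192\log_2n)$, which gives the stated bound.
The finitely many remaining values of $n$ are covered by decreasing $c$.
\end{proof}

\end{document}
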